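# On the validity of the nonlinear autoregressive sieve bootstrap for general stationary processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreiss, Paparoditis and Politis (2011) showed that the autoregressive (AR) sieve bootstrap can fail for statistics as simple as the sample autocovariance. We prove that the failure is removed by fitting a nonlinear autoregression of growing order. The resulting bootstrap is valid for all smooth functions of means of bounded summands whenever the strong mixing coefficients satisfy $\sum_k k\alpha(k)<\infty$. Unbounded summands are covered under the usual trade-off between moments and mixing. No Markov property, rate of Markov approximation, density or positivity condition is needed. The exponent is sharp: for every $b<2$ the method fails for some finite-valued process with $\alpha(k)=O(k^{-b})$. We also treat arbitrary fitted stationary Markov models. For bounded summands and geometric mixing, the Hellinger accuracy they need is $n^{-1/4}$, up to a logarithm. Finally, a data-driven version is valid for ergodic processes under Gordin's condition, with no mixing assumption.

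## 1. Introduction

A bootstrap for a stationary process $\mathbf X=(X_t:t\in\mathbb Z)$ usually either rearranges stretches of the data, as the block bootstrap of Künsch (1989) does, or simulates from a fitted model. The best known method of the second kind is the AR-sieve of Kreiss (1992) and Bühlmann (1997). It generates
$$X_t^*=\sum_{j=1}^p\hat a_jX^*_{t-j}+e_t^* \tag{1.1}$$
from i.i.d. residuals, with an order $p$ that grows with the sample size $n$. Kreiss, Paparoditis and Politis (2011) identified what (1.1) imitates. It is a *companion process*, obtained from $\mathbf X$ by making the Wold innovations independent. The method therefore handles the sample mean, but it can fail for autocovariances even when $X_t=e_t-2e_{t-1}$ with i.i.d. $e_t$.

This leaves open whether any autoregressive sieve is a general-purpose bootstrap. The natural candidate replaces (1.1) by
$$X_t^*\sim\hat q(\,\cdot\mid X^*_{t-1},\dots,X^*_{t-p}),\qquad p\to\infty, \tag{1.2}$$
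where $\hat q$ is an unrestricted estimate of the conditional law. We call (1.2) the *nonlinear AR-sieve*.

Schemes of the form (1.2) have a long history. Kulperger and Prakasa Rao (1989), Rajarshi (1990) and Paparoditis and Politis (2002) studied them for Markov data, and Horowitz (2003) also for data that are well approximated by Markov processes. Bühlmann and Wyner (1999) and Bühlmann (2002) developed a sieve of variable length Markov chains for categorical series. Collet, Duarte and Galves (2005) treated a related scheme for chains of infinite order. They assume that the positive transition probabilities are bounded below and that the past is forgotten at a uniform exponential rate. The model-free bootstrap of Wang and Politis (2019) covers transformed Gaussian series.

The usual proofs impose enough structure for the fitted chain to inherit geometric ergodicity; see Franke et al. (2002) and, for neural network autoregressions, K. Wu (2026). General generative bootstraps have been analyzed for independent data by Tran et al. (2026) and Lin and Han (2026). We know of no result that validates (1.2) for sample means under mixing and moment conditions alone.

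The difficulty is that the fit controls only $p+1$ consecutive values, whereas the bootstrap runs for $n\gg p$ steps. Over that horizon the fitted chain can have slow fluctuations which the data do not have.

The purpose of this paper is to determine when these fluctuations matter. Theorem 3.1 proves validity under $\sum k\alpha(k)<\infty$, and Theorem 3.4 shows that the exponent cannot be lowered. Thus the critical mixing rate is $k^{-2}$, while that of the central limit theorem is $k^{-1}$. Theorem 3.2 covers arbitrary fitting methods and assumes nothing about the ergodicity of the fitted chain. Theorem 3.3 replaces mixing by Gordin's condition together with a criterion computable from the data.

The proofs start from the martingale decomposition of Gordin (1969). Truncating the past to $p$ values produces an error which is exactly a *backward* martingale difference of the approximating chain. This error cannot accumulate, however slowly the chain mixes. Forward–backward decompositions go back to Lyons and Zheng (1988); see also L. Wu (1999). The duality argument used for Theorem 3.3 is in the spirit of Kipnis and Varadhan (1986).

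Section 2 describes the procedure and the decomposition. Section 3 states the results, and Section 4 concludes. Proofs are in the Appendix.

## 2. The nonlinear AR-sieve bootstrap and a general martingale representation

Let $X_1,\dots,X_n$ come from a strictly stationary $\mathbb R^d$-valued process. Put $\mathcal F_t=\sigma(X_s:s\le t)$ and
$$\alpha(k)=\sup\{|\mathbb P(E\cap F)-\mathbb P(E)\mathbb P(F)|:E\in\mathcal F_0,\ F\in\sigma(X_t:t\ge k)\}.$$
We consider functions of generalized means,
$$T_n=f\Big(\frac1{n-m+1}\sum_{t=m}^n g_t\Big),\qquad g_t=g(X_{t-m+1},\dots,X_t),\qquad\theta=Eg_0. \tag{2.1}$$
Here $g$ may be vector-valued. Throughout, $f$ is continuously differentiable near $\theta$, and $\nabla f(\theta)^{\top}g_t$ has positive long-run variance.

The conditional law is estimated with a nonrandom kernel $\kappa(x,y)\lambda(dy)$, which may depend on $n$. We require
$$0\le\kappa\le1,\qquad\int\kappa(x,y)\lambda(dy)=1,\qquad 2\le N:=\lambda(\mathbb R^d)<\infty .$$
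The number $N$ is the effective number of cells. For a finite alphabet, take $\kappa(x,y)=1\{x=y\}$ and counting measure. For continuous data one may round to a grid of $N$ points. One may also clip to $[-r_n,r_n]^d$ and smooth with a bounded, compactly supported kernel of bandwidth $h_n$, in which case $N\asymp(r_n/h_n)^d$.

**Step 1.** Choose $p$ and the kernel, and extend the data periodically, $X_{s+n}=X_s$.

**Step 2.** Draw $s$ uniformly from $\{1,\dots,n\}$. For $0\le i<p$, draw $X^*_{-i}$ independently from $\kappa(X_{s-i},\cdot)\lambda$. Then, for $t=1,\dots,n$, select a new index $s$ with probability proportional to $\prod_{i=1}^p\kappa(X_{s-i},X^*_{t-i})$, and draw $X_t^*$ from $\kappa(X_s,\cdot)\lambda$.

**Step 3.** Compute $T_n^*$ from $X_1^*,\dots,X_n^*$. Estimate $\mathcal L(\sqrt n(T_n-f(\theta)))$ by $\mathcal L^*(\sqrt n(T_n^*-f(\theta^*)))$, where $\theta^*=E^*g^*_m$.

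Stars refer to the bootstrap world, given the data. This is the scheme of Rajarshi (1990) with a growing order and periodic data.

For $z=(y_{-p},\dots,y_0)$, write $z'$ for its first $p$ entries and $z''$ for its last $p$ entries. Call a law $Q$ *balanced* if $z'$ and $z''$ have the same distribution under $Q$. A balanced law generates a stationary chain $(Z_t^*)$ with marginal $Q$: put $W_t^*=(Z_t^*)''$ and draw $Z^*_{t+1}$ from $Q$ conditioned on $z'=W_t^*$. Step 2 generates the chain of
$$\hat Q(dz)=\frac1n\sum_{s=1}^n\prod_{i=0}^p\kappa(X_{s-i},y_{-i})\lambda(dy_{-i}). \tag{2.2}$$
Periodicity makes $\hat Q$ balanced. Balance plays the part that Yule–Walker estimation plays in the linear theory.

These definitions apply on any standard Borel space with two measurable maps $z\mapsto z'$ and $z\mapsto z''$ into a common standard Borel space. Write $Qh=\int h\,dQ$ and
$$Ah(w)=Q(h\mid z'=w),\qquad Bh(w)=Q(h\mid z''=w).$$
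Let $\|\cdot\|_Q$ and $\|\cdot\|_{Q,1}$ be the $L^2$ and $L^1$ norms. Functions of $w$ are integrated under the common law of $z'$ and $z''$.

**Lemma 2.1.** *Let $Q$ be balanced and $h,\varphi\in L^2(Q)$. Define*
$$\Delta^+=h+\varphi-A(h+\varphi)(z'),\qquad\Delta^-=\varphi-B\varphi(z''),\qquad R[h,\varphi]=A(h+\varphi)-B\varphi .$$

(i) *The $\Delta^+(Z^*_t)$ are martingale differences, the $\Delta^-(Z_t^*)$ are martingale differences in reversed time, and*
$$\sum_{t=1}^kh(Z_t^*)=\sum_{t=1}^k(\Delta^+-\Delta^-)(Z_t^*)+B\varphi(W_0^*)-B\varphi(W_k^*)+\sum_{t=0}^{k-1}R[h,\varphi](W_t^*). \tag{2.3}$$

(ii) *Let $(Z_t)$ be any stationary process, Markov or not, with marginal $Q$ and $Z_t''=Z_{t+1}'=:W_t$. If $\varphi(Z_0)=E(\sum_{j=1}^Kh(Z_j)\mid Z_0)$, then*
$$R[h,\varphi](W_0)=E(h(Z_{K+1})\mid W_0).$$

By part (ii), the mixing of any process with marginal $Q$ can be used to control sums along the Markov chain of $Q$.

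Let $g$ be real-valued and square integrable. *Gordin's condition* says that
$$U_t=\sum_{j\ge1}E(g_{t+j}-\theta\mid\mathcal F_t) \tag{2.4}$$
converges in $L^2$. The variables $D_t=g_t-\theta+U_t-U_{t-1}$ are then martingale differences. For ergodic $\mathbf X$, the partial sums of $g_t-\theta$ obey the functional central limit theorem with variance $\sigma^2=ED_1^2$.

The *Markov companion* $\widetilde{\mathbf X}$ of order $p$ is the chain generated by the true law of $(X_{-p},\dots,X_0)$. The next bound takes the place of Baxter's inequality in the linear theory.

**Lemma 2.2.** *Assume Gordin's condition and $p\ge m$. Let $\tilde g_t$ be $g_t$ computed from $\widetilde{\mathbf X}$. Then*
$$\limsup_{n\to\infty}\Big|\,n^{-1/2}\Big\|\sum_{t=1}^n(\tilde g_t-\theta)\Big\|_2-\sigma\Big|\le3\,\|U_0-E(U_0\mid X_{-p+1},\dots,X_0)\|_2 ,$$
*and the right-hand side tends to zero as $p\to\infty$.*

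## 3. Validity of the nonlinear AR-sieve bootstrap

For real-valued $g$, we call a bootstrap *valid* if
$$\Big(n^{-1/2}\sum_{1\le t\le nx}(g_t^*-\theta^*)\Big)_{x\in[0,1]}\Rightarrow\sigma\mathbb B\quad\text{in }D[0,1],\text{ in probability}, \tag{3.1}$$
where $\mathbb B$ is standard Brownian motion. For vector-valued $g$ we require this for every linear combination of the components. By the Cramér–Wold device and the delta method, validity implies
$$d_K\big(\mathcal L^*(\sqrt n(T_n^*-f(\theta^*))),\ \mathcal L(\sqrt n(T_n-f(\theta)))\big)=o_P(1), \tag{3.2}$$
where $d_K$ is the Kolmogorov distance.

### 3.1. Functions of generalized means

Given $\mathbf X$, let $Y_t=Y_t^{(n)}$ be independent with laws $\kappa(X_t,\cdot)\lambda$. We use the following assumptions.

**(A1)** $\sum_kk\,\alpha(k)^{1-2/r}<\infty$ for some $r\in(2,\infty]$.

**(A2)** $|g(x)|\le C(1+|x|^\beta)$ and $\||X_0|^\beta\|_r<\infty$ for some $\beta\ge0$.

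**(A3)** $|Y_0|\le|X_0|+1$. Moreover, $Y_0\to X_0$ and $g(Y_1,\dots,Y_m)\to g(X_1,\dots,X_m)$ in probability.

For a finite alphabet (A3) is trivial. For the other kernels of Section 2 it holds if the mesh or bandwidth tends to zero, the range tends to infinity, and $g$ is almost surely continuous at $(X_1,\dots,X_m)$.

Put $a=2r/(r-2)$, with $a=2$ if $r=\infty$. Since $\alpha$ is nonincreasing, (A1) gives $\alpha(k)=o(k^{-a})$. Assumptions (A1) and (A2) also imply Gordin's condition; see (A.5).

**Theorem 3.1.** *Assume (A1)–(A3). Let $b\ge a$ satisfy $\alpha(k)=o(k^{-b})$, and let*
$$0<c<\frac12\Big(\frac b{b+1}-\frac a{a+2}\Big).$$
*Suppose that the order $p$, which may depend on the data, tends to infinity in probability and satisfies $N^{p+1}\le n^c$. Then the nonlinear AR-sieve bootstrap is valid.*

**Remark 3.1.** (i) For bounded $g$, it suffices that $\sum k\alpha(k)<\infty$ and $c<1/12$.

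(ii) Any choice with $p\to\infty$ and $p\log N=o(\log n)$ meets the order condition for all processes and statistics at once. The order may grow, and the bandwidth may shrink, arbitrarily slowly.

**Example 3.1.** Let $X_t=e_t-\vartheta e_{t-1}$ with i.i.d. $e_t$ and $E|e_t|^{4+\delta}<\infty$ for some $\delta>0$. Theorem 3.1 covers the sample autocovariances and autocorrelations for every $\vartheta$, even for discrete innovations. The case $\vartheta=2$ is the counterexample of Kreiss, Paparoditis and Politis (2011). The case $\vartheta=1$ lies outside their theory, because the spectral density has a zero.

### 3.2. General fitted models

The estimator (2.2) may be replaced by any other balanced estimator, for example one that exploits low-dimensional structure. Let $P_n$ be the law of $(Y_{-p},\dots,Y_0)$. In this subsection $N$ plays no role, and the choice $Y_t=X_t$ is allowed. With that choice (A3) holds for every measurable $g$. Write $d_H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$.

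**Theorem 3.2.** *Assume (A1)–(A3). Let $p\le n^{1/(a+2)}$ tend to infinity in probability. Let $Q_n$ be any data-dependent balanced law such that $\|g\|_{L^r(Q_n)}=O_P(1)$ and*
$$\inf_{k\ge1}\big\{(k+p)\,d_H^2(Q_n,P_n)+\alpha(k)\big\}=o_P\big(n^{-a/(a+2)}\big). \tag{3.3}$$
*Then the bootstrap that simulates the stationary chain of $Q_n$ is valid.*

**Remark 3.2.** Let $g$ be bounded, let $\alpha(k)$ decay geometrically, and take $p=O(\log n)$ and $Y_t=X_t$.

(i) Condition (3.3) holds if $d_H(Q_n,P_n)=o_P(n^{-1/4}(\log n)^{-1/2})$. An estimator with this rate that is not balanced can be replaced by a nearly closest balanced law. Since $P_n$ is balanced, the triangle inequality shows that the rate is preserved.

(ii) The exponent $1/4$ is sharp. Suppose that $x$ is not an atom of $X_0$ and that $g(x,\dots,x)\ne\theta$. The law $Q_n=(1-n^{-1/2})P_n+n^{-1/2}\delta_{(x,\dots,x)}$ is balanced and has $d_H^2(Q_n,P_n)\le2n^{-1/2}$. With probability tending to one it generates the Markov companion. But $\sqrt n(\theta^*-\theta)$ is a nonzero constant, so the bootstrap limit is shifted.

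### 3.3. Processes that need not be mixing

We next consider a version that resamples observed values, in the manner of the local bootstrap of Paparoditis and Politis (2002). Here $m=1$. For $m>1$, apply the method to the series of vectors $(X_{t-m+1},\dots,X_t)$.

Let $\mathcal P_l$ be the partition of $\mathbb R^d$ into the dyadic cubes of side $2^{-l}$ in $[-l,l)^d$ and the complement of $[-l,l)^d$. Let $\omega_s$ be the word formed by the cells of $X_{s-p+1},\dots,X_s$ in the periodic data. The *local sieve* draws $I_1$ uniformly from $\{1,\dots,n\}$, draws $I_{t+1}$ uniformly from $\{s:\omega_{s-1}=\omega_{I_t}\}$, and sets $X_t^*=X_{I_t}$.

Let $S$ be the number of distinct words. Let $\tau\ge1$ be the least constant such that, for all functions $F$,
$$\sum_{s=1}^n(F(\omega_s)-\bar F)^2\le\tau\sum_{s=1}^n(F(\omega_s)-F(\omega_{s-1}))^2,\qquad\bar F=\frac1n\sum_{s=1}^nF(\omega_s). \tag{3.4}$$
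Both $S$ and $\tau$ are computable from the data, the latter as an eigenvalue.

**Theorem 3.3.** *Let $\mathbf X$ be stationary and ergodic. Suppose that, for some $r\in(2,\infty)$, $g_0\in L^r$ and the series (2.4) converges in $L^r$.*

(i) *Let $p,l\le\log_2n$ be possibly data-dependent and tend to infinity in probability. If $\tau S=O_P(n^c)$ for some $c<1-2/r$, then the local sieve is valid.*

(ii) *These conditions always hold if $p=l$ is the largest integer not exceeding $\log_2n$ for which $\tau S\le\exp\sqrt{\log n}$, with $p=l=1$ if there is none.*

**Example 3.2.** Let $X_t=G(e_t,e_{t-1},\dots)$ with i.i.d. $e_t$. Let $\delta_r(k)$ be the $L^r$ norm of the change in $g_k$ when $e_0$ is replaced by an independent copy (W. B. Wu, 2005). By Burkholder's inequality, (2.4) converges in $L^r$ if $\sum_i(\sum_{k\ge i}\delta_r(k))^2<\infty$. This holds if $\sum_k\sqrt k\,\delta_r(k)<\infty$. In particular, Theorem 3.3 covers sample moments of causal autoregressions with bounded discrete innovations, which need not be strongly mixing.

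Under geometric mixing, $\tau$ can be bounded in advance. For bounded $g$, the number of possible words may then be almost as large as the sample.

**Corollary 3.1.** *Let $\alpha(k)$ decay geometrically, and let $g_0\in L^r$ with $r\in(2,\infty]$. Let $p,l\to\infty$ be nonrandom, with $|\mathcal P_l|^p\le n^c$ for some $c<1-2/r$. Then $\tau=O_P(\log^6n)$ and the local sieve is valid.*

### 3.4. The limit of validity

For bounded summands, $\sum\alpha(k)<\infty$ suffices for the central limit theorem and for the block bootstrap; see Radulović (1996). It does not suffice for the sieve, whichever order sequence of Theorem 3.1 is fixed in advance.

**Theorem 3.4.** *Let $b<2$, and let $p(n)\to\infty$ be nonrandom with $p(n)=O(\log n)$. There is a stationary process on $\{0,1,2,3,4\}$ with $\alpha(k)=O(k^{-b})$ and the following property. The relative frequency $T_n$ of the symbol $0$ is asymptotically normal at rate $\sqrt n$, with positive variance. But along a subsequence, the nonlinear AR-sieve with $\kappa(x,y)=1\{x=y\}$ satisfies*
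$$P^*\big(\sqrt n\,|T_n^*-\theta^*|\le x\big)\to0\quad\text{in probability, for every }x>0 .$$

In this process a counter occasionally climbs to a height $H$ and comes back. A window of length $p$ shows the position of the counter but not its direction. The fitted chain therefore replaces a trip of about $2H$ steps by a random walk, which sometimes takes about $H^2$ steps. This squaring of time scales is why the critical exponent doubles.

## 4. Conclusions

An autoregressive sieve can serve as a general-purpose bootstrap, provided that the autoregression is nonlinear and the fitted law is balanced. The data need not be close to a Markov process at any prescribed rate, and the fitted chain need not be shown to mix. On the polynomial scale, the dependence that can be tolerated is determined exactly. For bounded summands, the method is valid for all processes with $\alpha(k)=O(k^{-b})$ if $b>2$, and it is not if $b<2$.

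The results are of first order. We have not settled the boundary case $b=2$, and we do not claim that the constant $c$ in Theorem 3.1 is optimal.

## Appendix: Auxiliary results and proofs

The letter $C$ denotes constants that do not depend on $n$. Conditional expectations of bounded functions are taken in versions with the same bound. We use the inequality of Davydov (1968): for variables separated by a time gap $k$,
$$|\operatorname{Cov}(\xi,\eta)|\le C\alpha(k)^{1-1/r_1-1/r_2}\|\xi\|_{r_1}\|\eta\|_{r_2},\qquad 1/r_1+1/r_2<1. \tag{A.1}$$
In particular, $\|E(\xi\mid\mathcal G)-E\xi\|_2\le C\alpha(k)^{1/2}\|\xi\|_\infty$ if $\xi$ and $\mathcal G$ are separated by a gap $k$, in either order.

**Proof of Lemma 2.1.** Given $W_t^*$, the families $(Z_s^*)_{s\le t}$ and $(Z_s^*)_{s>t}$ are independent. Together with $A\Delta^+=0=B\Delta^-$, this gives both martingale properties. Identity (2.3) follows by summing
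$$h=\Delta^+-\Delta^-+B\varphi(z')-B\varphi(z'')+R[h,\varphi](z').$$
For (ii), note that $W_0$ is a function of $Z_1$ and also of $Z_0$. Hence $A(h+\varphi)(W_0)=E(\sum_{j=1}^{K+1}h(Z_j)\mid W_0)$ and $B\varphi(W_0)=E(\sum_{j=1}^Kh(Z_j)\mid W_0)$. ∎

**Proof of Lemma 2.2.** Let $Z_t=(X_{t-p},\dots,X_t)$, $h=g-\theta$ and $\varphi(Z_0)=E(U_0\mid Z_0)$. Since $E(D_1\mid\mathcal F_0)=0$, both $A(h+\varphi)$ and $B\varphi$ equal $E(U_0\mid W_0)$. Thus $R[h,\varphi]=0$. With $\eta=\|U_0-E(U_0\mid W_0)\|_2$, we have $\|\Delta^+(Z_1)-D_1\|_2\le2\eta$ and $\|\Delta^-\|_Q\le\eta$. Now apply (2.3) and the orthogonality of martingale differences. Martingale convergence gives $\eta\to0$. ∎

**Lemma A.1.** *Let $P,Q$ be probability measures, $\varepsilon=d_H(P,Q)$ and $|F|\le1$. For every sub-$\sigma$-field $\mathcal G$,*
$$|QF-PF|\le2\varepsilon,\qquad\|F\|_Q\le\|F\|_P+\varepsilon,\qquad\|Q(F\mid\mathcal G)-P(F\mid\mathcal G)\|_Q\le6\varepsilon .$$

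*Proof.* The first two bounds follow from the Cauchy–Schwarz and triangle inequalities. Let $\mu=(P+Q)/2$ and $dP/d\mu=1+s$. Then $\varepsilon^2=\mu(2-2\sqrt{1-s^2})\ge\mu(s^2)$. With $F_P=P(F\mid\mathcal G)$, we have $\mu((F-F_P)(1+s)\mid\mathcal G)=0$. Hence $\|\mu(F\mid\mathcal G)-F_P\|_\mu\le2\varepsilon$. The same holds with $Q$ in place of $P$, and $Q\le2\mu$. ∎

The next two lemmas concern nonrandom sequences. They extend to data-dependent objects whose hypotheses hold in probability. Indeed, suppose that the bounded Lipschitz distance in (3.1) exceeded $\eta$ with probability at least $\eta$ for infinitely many $n$. We could then pick sample points in these events along which the $o_P(1)$ terms vanish and the $O_P(1)$ terms stay bounded. This would contradict the nonrandom statement.

**Lemma A.2.** *Let $Q,h,\varphi$ in Lemma 2.1 depend on $n$. Suppose that*

(a) *$\sqrt n\,\|R[h,\varphi]\|_{Q,1}\to0$ and $\|\Delta^-\|_Q\to0$;*

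(b) *$\varphi^2$ and $(\Delta^+)^2$ are uniformly integrable under $Q$ as $n\to\infty$;*

(c) *$n^{-1}\sum_{t\le nx}\Delta^+(Z_t^*)^2\to x\sigma^2$ in probability for each $x\in[0,1]$.*

*Then $n^{-1/2}\sum_{t\le nx}h(Z_t^*)\Rightarrow\sigma\mathbb B(x)$ in $D[0,1]$.*

*Proof.* Divide (2.3) by $\sqrt n$. By (a), the sum of the remainders vanishes uniformly in $k\le n$. So does the sum of the $\Delta^-$, by Doob's inequality in reversed time. By (b) and stationarity, $\max_{k\le n}|B\varphi(W_k^*)|$ and $\max_{t\le n}|\Delta^+(Z_t^*)|$ are $o(\sqrt n)$ in $L^2$. The latter fact and (c) are the hypotheses of the martingale invariance principle of McLeish (1974, Theorem 3.2). If $\sigma=0$, then $\|\Delta^+\|_Q\to0$ and Doob's inequality suffices. ∎

For the next lemma and the proofs of Theorems 3.1 and 3.2, put $Z_t=(Y_{t-p},\dots,Y_t)$, $W_t=Z_t''$, $P=P_n$ and $\rho=n^{-a/(a+2)}$. Let $g$ be real-valued, regarded as a function of the last $m$ entries of $z$. Let $g^M$ be $g$ clipped to $[-M,M]$. Given $Q$ and $K$, define
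$$h=g^M-Qg^M,\qquad\psi_0(Z_0)=E\Big(\sum_{j=1}^K\big(g^M(Z_j)-Pg^M\big)\,\Big|\,Z_0\Big). \tag{A.2}$$

**Lemma A.3.** *Assume (A1)–(A3). Let $p,K\to\infty$ with $K\le3n^{1/(a+2)}$, and let $\gamma=o(\sqrt\rho)$. Let $Q$ be balanced, with $\|g\|_{L^r(Q)}=O(1)$ and $d_H(P,Q)\le\gamma$. Suppose that for every $M\ge1$ there is a function $\varphi$ with*
$$\|R[h,\varphi]\|_{Q,1}\le CM\gamma^2,\qquad\|\varphi-\psi_0\|_Q\le CKM\gamma, \tag{A.3}$$
*where $C$ does not depend on $M$. Then the chain of $Q$ satisfies (3.1).*

*Proof.* Take $M=\Lambda/(\sqrt n\rho)$, where $\Lambda\to\infty$ so slowly that $\Lambda\gamma/\sqrt\rho\to0$. Then $M\to\infty$ and $KM\le3\Lambda/\sqrt\rho$. Hence
$$\sqrt nM\gamma^2\to0,\qquad KM\gamma\to0. \tag{A.4}$$
For $r<\infty$ we have $M=\Lambda n^{1/(2r-2)}$, so $\sqrt n\,Q|g-g^M|\le\Lambda^{1-r}Q|g|^r\to0$. For $r=\infty$ the left-hand side is eventually zero. We may therefore replace $g-\theta^*$ by $h$. We verify the hypotheses of Lemma A.2. The first part of (a) follows from (A.3) and (A.4).

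Realize $Y_t$ as a function of $(X_t,\xi_t)$, with i.i.d. $\xi_t$ independent of $\mathbf X$. The process $(X_t,\xi_t)$ has the same mixing coefficients as $\mathbf X$. Let $\mathcal G_t$ be its natural filtration, and put $\zeta_j=g^M(Z_j)-Pg^M$. By (A2) and (A3), $\|\zeta_j\|_r\le C$. For $J\ge m$, (A.1) gives
$$\Big\|\sum_{j=J}^KE(\zeta_j\mid\mathcal G_0)\Big\|_2^2\le2\sum_{J\le i\le j\le K}\big|E\{E(\zeta_i\mid\mathcal G_0)\zeta_j\}\big|\le C\sum_{j\ge J}j\,\alpha(j-m+1)^{1-2/r}. \tag{A.5}$$
The same bound for $g_j-\theta$ proves Gordin's condition. For fixed $j$ we have $\zeta_j\to g_j-\theta$ in $L^2$, and $E(g_j\mid\mathcal G_0)=E(g_j\mid\mathcal F_0)$. Consequently
$$U^{(n)}:=\sum_{j=1}^KE(\zeta_j\mid\mathcal G_0)\to U_0\quad\text{in }L^2 .$$

Fix $\delta\in(0,1)$. Choose bounded continuous functions $u,v$ of the last $q$ coordinates which, evaluated at $(X_{-q+1},\dots,X_0)$, are within $\delta$ in $L^2$ of $U_0$ and of $g_0-\theta$, respectively. Since $\psi_0(Z_0)-u(Z_0)=E(U^{(n)}-u(Z_0)\mid Z_0)$, assumption (A3) gives $\|\psi_0-u\|_P\le\delta+o(1)$. Also $|\psi_0|\le2KM$. Lemma A.1, (A.3) and (A.4) now yield
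$$\|\varphi-u\|_Q\le\delta+o(1),\qquad\|h-v\|_Q\le\delta+o(1).$$
For $p\ge q$ the function $u$ depends only on $z''$, so $\|\Delta^-\|_Q\le\delta+o(1)$.

Put $\chi(z)=v(z)+u(z'')-u(z')$, a fixed bounded continuous function of $q+1$ coordinates. Its value $\chi_t$ at $(X_{t-q},\dots,X_t)$ satisfies $\|\chi_t-D_t\|_2\le3\delta$. By Lemma A.1 and $E(D_1\mid\mathcal G_0)=0$,
$$\|A\chi\|_Q\le\|E(\chi(Z_1)\mid W_0)\|_2+o(1)\le3\delta+o(1).$$
View $A$ as the orthogonal projection onto functions of $z'$. Then $\Delta^+-\chi=(I-A)(h-v+\varphi-u)-A\chi$, so $\|\Delta^+-\chi\|_Q\le5\delta+o(1)$. As $\delta$ is arbitrary, (a) and (b) follow.

Finally, fix $k$. For large $n$, the variables $\chi(Z_1^*),\dots,\chi(Z_k^*)$ are functions of $Z_k^*$, whose law is $Q$. Therefore
$$E^*\Big|\frac1k\sum_{t=1}^k\chi(Z_t^*)^2-E\chi_1^2\Big|\to E\Big|\frac1k\sum_{t=1}^k\chi_t^2-E\chi_1^2\Big| .$$
By the ergodic theorem, the limit is small for large $k$. Splitting the sum into runs of length $k$ gives $n^{-1}\sum_{t\le nx}\chi(Z_t^*)^2\to xE\chi_1^2$ in $L^1$. Letting $\delta\to0$ proves (c). ∎

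**Proof of Theorem 3.1.** Take $Q=\hat Q$ and $K=\lceil\rho^{-1/b}\rceil$. Then $K\le3n^{1/(a+2)}$ and $K\le Cn^{1/(b+1)}$. Assumptions (A2) and (A3) give $\|g\|_{L^r(Q)}=O_P(1)$.

Shift the periodic data by a uniformly distributed lag, and pass each term independently through the kernel. Given the data, this produces a stationary process whose windows $\hat Z_t$ have law $Q$. Write $\hat E$ for its expectation, and $\hat W_t=\hat Z_t''$.

*Step 1: laws of pairs.* Let $\bar p=O(\log n)$ be the largest order allowed. For $0\le j\le K+1$, let $\varepsilon_j$ be the Hellinger distance between the laws of $(\hat Z_0,\hat Z_j)$ and $(Z_0,Z_j)$ at order $\bar p$. It bounds the corresponding distance at every smaller order, and it bounds $d_H(P,Q)$.

The pair involves a set $\mathcal J$ of at most $2\bar p+2$ time points. Its true density with respect to $\lambda^{\mathcal J}$ is
$$\pi(y)=E\prod_{s\in\mathcal J}\kappa(X_s,y_s).$$
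Let $\hat\pi(y)=n^{-1}\sum_{t=1}^n\prod_{s\in\mathcal J}\kappa(X_{t+s},y_s)$, computed from the process itself rather than from the periodic data. It differs from the density of $(\hat Z_0,\hat Z_j)$ by at most $CK/n$ in $L^1$, and hence also in squared Hellinger distance. Its summands lie in $[0,1]$, so
$$n\operatorname{Var}\hat\pi\le CK\pi+C\sum_k\min\{\pi,\alpha(k)\}\le C(K\pi+\pi^{1-1/b}).$$
It follows that
$$E(\sqrt{\hat\pi}-\sqrt\pi)^2\le\min\{2\pi,\operatorname{Var}\hat\pi/\pi\}\le Cn^{-b/(b+1)} .$$
Integrating over $y$ gives $E\varepsilon_j^2\le Cn^{2c-b/(b+1)}=o(\rho)$, uniformly in $j$. Since also $\alpha(K-\bar p)=o(\rho)$,
$$\gamma:=\alpha(K-\bar p)^{1/2}+\varepsilon_K+\varepsilon_{K+1}+\frac1K\sum_{j=1}^K\varepsilon_j=o_P(\sqrt\rho).$$

*Step 2: a first correction.* Put $\varphi_1=\hat E(\sum_{j=1}^Kh(\hat Z_j)\mid\hat Z_0)$. Lemma A.1, applied to each pair, gives $\|\varphi_1-\psi_0\|_Q\le CKM\gamma$. By Lemma 2.1(ii),
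$$R_1:=R[h,\varphi_1]=\hat E(h(\hat Z_{K+1})\mid\hat W_0).$$
Thus $QR_1=0$. Lemma A.1 and (A.1) give $\|R_1\|_Q\le CM\gamma$.

*Step 3: a second correction.* Put $\varphi_2=\hat E(\sum_{j=1}^KR_1(\hat W_{j-1})\mid\hat Z_0)$ and $\varphi=\varphi_1+\varphi_2$. Then $\|\varphi_2\|_Q\le K\|R_1\|_Q\le CKM\gamma$. Lemma 2.1(ii), applied to the function $z\mapsto R_1(z')$, shows that
$$R[h,\varphi]=R_1+A\varphi_2-B\varphi_2=\hat E(R_1(\hat W_K)\mid\hat W_0).$$
Let $|F|\le1$. Using $QR_1=0$, and then Lemma A.1 and (A.1) once more, we obtain
$$|Q(F\,R[h,\varphi])|\le\|\hat E(F(\hat W_0)\mid\hat W_K)-PF\|_Q\,\|R_1\|_Q\le CM\gamma^2 .$$
This proves (A.3), and Lemma A.3 applies. ∎

**Proof of Theorem 3.2.** Write $Q=Q_n$ and $\varepsilon=d_H(P,Q)$. By (3.3) and $\alpha(k)=o(k^{-a})$, we can choose $k\le\lceil n^{1/(a+2)}\rceil$ such that $K=k+p$ satisfies
$$\gamma^2:=K\varepsilon^2+\alpha(k)=o_P(\rho).$$
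Let $G$ be the set on which the likelihood ratio $\ell=dQ/dP$ lies in $[1/4,4]$. Off $G$ we have $(\sqrt{dP}-\sqrt{dQ})^2\ge\max(dP,dQ)/4$. On $G$ we have $|\ell-1|\le3|\sqrt\ell-1|$, and likewise for $1/\ell$. Hence
$$P(G^c)+Q(G^c)\le8\varepsilon^2,\qquad\|\ell1_G-1\|_P+\|\ell^{-1}1_G-1\|_Q\le C\varepsilon. \tag{A.6}$$
Define
$$\tilde h=h\ell1_G,\qquad\psi(Z_0)=E\Big(\sum_{j=1}^K\tilde h(Z_j)\,\Big|\,Z_0\Big),\qquad\varphi=\psi\ell^{-1}1_G .$$
Then $|\tilde h|\le8M$ and $|\psi|\le8KM$. Since $Qh=0$, we also have $|P\tilde h|=|Q(h1_{G^c})|\le CM\varepsilon^2$.

Let $|F|\le1$. By (A.6) and Lemma 2.1(ii) for $P$,
$$\begin{aligned}Q(F\,R[h,\varphi])&=\int\{(h+\varphi)F(z')-\varphi F(z'')\}\,dQ\\&=\int\{(\tilde h+\psi)F(z')-\psi F(z'')\}\,dP+O(KM\varepsilon^2)\\&=E\{\tilde h(Z_{K+1})F(W_0)\}+O(KM\varepsilon^2).\end{aligned}$$
By (A.1) and the bound on $P\tilde h$, this is $O(M\gamma^2)$. This is the first bound in (A.3).

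Next, $\|\tilde h-(g^M-Pg^M)\|_P\le CM\varepsilon$, so $\|\psi-\psi_0\|_P\le CKM\varepsilon$. Lemma A.1 transfers this bound to $Q$, and (A.6) gives $\|\varphi-\psi\|_Q\le CKM\varepsilon$. This is the second bound in (A.3), and Lemma A.3 applies. ∎

**Proof of Theorem 3.3.** Use Lemma 2.1 with $Q$ uniform on $\{1,\dots,n\}$, $s'=\omega_{s-1}$ and $s''=\omega_s$. Its chain is $(I_t)$.

*Step 1: removing a remainder.* Let $R$ be a function of words with $QR=0$. By (3.4), the linear map $F(s'')-F(s')\mapsto Q(RF)$ is well defined and has norm at most $\sqrt\tau\|R\|_Q$. The Riesz representation theorem provides a function $\chi$ with
$$B\chi-A\chi=R,\qquad\|\chi\|_Q\le\sqrt\tau\,\|R\|_Q. \tag{A.7}$$
Let $h(s)=g_s-\theta^*$ and $\varphi_0(s)=U_s$ for $1\le s\le n$. Let $\varphi_0^-(s)=\varphi_0(s-1)$, with indices modulo $n$, and put $\tilde D(s)=D_s+(U_0-U_n)1\{s=1\}$. Then
$$h+\varphi_0=\tilde D+\varphi_0^--(\theta^*-\theta),\qquad A\varphi_0^-=B\varphi_0 .$$
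Hence $R[h,\varphi_0]$ is $A\tilde D$ minus its mean. Take $\chi$ from (A.7) for this remainder, and set $\varphi=\varphi_0+\chi$. Then $R[h,\varphi]=0$ and $\|\chi\|_Q^2\le\tau\|A\tilde D\|_Q^2$.

*Step 2: size of the correction.* We claim that
$$n\|A\tilde D\|_Q^2=O_P(S\,n^{2/r}\log^4n). \tag{A.8}$$
Since $A$ is a contraction, the indices $s\le p$ contribute $O_P(\log n)$. Fix $(p,l)$. For $s>p$, the word $\omega_{s-1}$ is $\mathcal F_{s-1}$-measurable. Let $k_t(w)=\#\{p<s\le t:\omega_{s-1}=w\}$ and
$$V_t=\sum_{w:\,k_t(w)>0}\frac1{k_t(w)}\Big(\sum_{p<s\le t}D_s1\{\omega_{s-1}=w\}\Big)^2 .$$
The indices $s>p$ contribute at most $V_n$. The martingale property gives
$$E(V_t-V_{t-1}\mid\mathcal F_{t-1})\le E(D_t^2\mid\mathcal F_{t-1})/k_t(\omega_{t-1}).$$
For an integer $S_0$, let $\nu$ be the last $t\le n$ such that $\omega_p,\dots,\omega_{t-1}$ take at most $S_0$ values. Then $\{\nu\ge t\}\in\mathcal F_{t-1}$. Summing a harmonic series for each word, we obtain
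$$EV_\nu\le S_0(1+\log n)\,E\max_{t\le n}D_t^2\le CS_0n^{2/r}\log n .$$
On $\{S\le S_0\}$ we have $\nu=n$. Markov's inequality and a union bound over the $O(\log^3n)$ choices of $p$, $l$ and dyadic $S_0$ prove (A.8). It follows that $\|\chi\|_Q$ and $\|A\tilde D\|_Q$ are $o_P(1)$.

*Step 3: the limit.* By martingale convergence, $U_0$ is within $\delta$ in $L^2$ of a function of the word of some fixed order and level. With probability tending to one, this is also a function of the longer and finer word in use. The ergodic theorem therefore gives
$$\|\varphi_0-B\varphi_0\|_Q=\|\varphi_0^--A\varphi_0^-\|_Q=o_P(1).$$
Thus $\|\Delta^-\|_Q=o_P(1)$ and $\|\Delta^+-D\|_Q=o_P(1)$, where $D(s)=D_s$. Conditions (a) and (b) of Lemma A.2 follow, the latter from the ergodic theorem for $U_s^2$ and $D_s^2$.

For (c), fix $M$ and let $F=\min(D^2,M)-Q\min(D^2,M)$. Apply (A.7) to $AF$, and then use (2.3). This gives
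$$E^*\Big|\sum_{t\le nx}F(I_t)\Big|\le CM\sqrt{n\tau}=o_P(n).$$
Since $Q\min(D^2,M)\to E\min(D_1^2,M)$, letting $M\to\infty$ proves (c). This establishes (i).

*Step 4: the data-driven choice.* For (ii) it suffices to show that $\tau=O_P(1)$ for each fixed $p=l$, since $S$ is then bounded. Let $\mathcal E$ be the sum on the right of (3.4). By ergodicity, the words of positive probability are connected by transitions of positive probability, and each such transition has positive limiting frequency. With probability tending to one, therefore, $(F(\omega_s)-F(\omega_p))^2\le C\mathcal E/n$ for all $F$ and all $p\le s\le n$. For $s<p$, the same quantity is at most $p\mathcal E$. Hence $\tau\le C+p^2$. ∎

**Proof of Corollary 3.1.** By (A.1), the series (2.4) converges in $L^{r'}$ for every $r'\in(2,r)$. Since $S\le n^c$, only the bound on $\tau$ needs proof.

Let $q=\lceil\log^2n\rceil$. A word takes at most $n$ values. Its coefficient of absolute regularity with the words at least $q$ steps earlier is therefore at most $n\alpha(q-p)$. By the coupling lemma of Berbee (1979), it can be replaced by a copy independent of those words, with at most this error probability. Hence, outside an event of probability $n^2\alpha(q-p)\to0$, the words $\omega_s$, $p\le s\le n$, in each residue class modulo $q$ coincide with an i.i.d. sequence.

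Call a word $w$ frequent if its probability $\pi_w$ is at least $\log^4n/n$. The other words have total probability $o(1)$. Apply Chernoff's bound in each residue class. With probability tending to one, every frequent word occurs at least $0.9n\pi_w$ times.

Cut $\{p,\dots,n\}$ into blocks of length $L=q\lceil10\log n\rceil$. Let $\mathcal A$ be a set of words that the periodic data visit $n_{\mathcal A}$ times, where $0<n_{\mathcal A}\le n/2$, and leave $j\ge1$ times. Suppose that $j\le n_{\mathcal A}/(8L)$. The number $k$ of blocks lying entirely in $\mathcal A$ then satisfies
$$kL\ge n_{\mathcal A}-4Lj\ge n_{\mathcal A}/2 .$$
For large $n$, the set $\mathcal A$ thus contains at most $k$ frequent words. These words, together with all infrequent words, form a set of probability at most $0.6$ which contains $k$ whole blocks.

Take a union bound over the choice of frequent words and blocks, using a single residue class. It shows that such a configuration has probability at most
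$$\sum_{k\ge1}(n+1)^{2k}\,0.6^{10k\log n}+o(1)\to0 .$$
So, with probability tending to one, $j/n_{\mathcal A}\ge\Phi:=1/(8L)$ for all such $\mathcal A$. Cheeger's inequality (Sinclair and Jerrum, 1989) says that a reversible chain with conductance at least $\Phi$ has spectral gap at least $\Phi^2/2$. Applied to the symmetrized transition counts, it gives $\tau\le64L^2$. ∎

**Proof of Theorem 3.4.** We may assume $1<b<2$. Fix $b'\in(b,2)$ and an integer $J\ge1/(2-b')$.

*Step 1: the process.* For sample sizes $n_1<n_2<\cdots$, put
$$p_j=p(n_j),\quad H_j=p_j^J,\quad q_j=\lceil\log_2H_j\rceil,\quad L_j=p_j(2H_j-1),\quad w_j=L_j^{-1-b'}.$$
Choose the $n_j$ so large and sparse that, with $L_0=0$,
$$p_j>\max(2q_j+1,2L_{j-1}),\qquad\sum_jw_jL_j^{1+b}<\frac12,\qquad\sum_{i>j}w_i(n_j+L_i)\le\frac1j .$$
For each $j$, take distinct codes $\mathsf c_1,\dots,\mathsf c_{H_j}\in\{1,2\}^{q_j}$. Form strings $\mathsf B_i$ of length $p_j$ and an excursion $\mathsf E_j$ of length $L_j$ by
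$$\mathsf B_i=\mathsf c_i\,4\cdots4\,\mathsf c_i\,3,\qquad\mathsf E_j=\mathsf B_1\mathsf B_2\cdots\mathsf B_{H_j}\mathsf B_{H_j-1}\cdots\mathsf B_1 .$$
Let $\mathbf X$ be the stationary concatenation of i.i.d. cycles. A cycle is $0\mathsf E_j$ with probability $w_j$, and is the single symbol $0$ with the remaining probability.

This process is a function of an irreducible aperiodic countable Markov chain whose return time has a finite moment of order $1+b$. Such a chain satisfies $\sum k^{b-1}\alpha(k)<\infty$ (Bolthausen, 1980, Theorem 2), so $\alpha(k)=O(k^{-b})$. The cycle length is nondegenerate with finite variance. The renewal central limit theorem therefore gives the assertion about $T_n$, with $\theta=\mathbb P(X_0=0)>0$.

*Step 2: the fitted chain.* Let $n=n_j$ and drop the index $j$. Note that $p$, $H$ and $1/w$ are all $n^{o(1)}$. With probability tending to one, no excursion of higher type meets the sample, and no copy of $\mathsf E$ covers time $1$ or time $n$. Every zero-free window of length $p$ in the periodic data then lies inside a complete copy of $\mathsf E$. It contains exactly one symbol $3$, which fixes its alignment.

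Suppose $W_t^*=\mathsf B_i$ with $1<i<H$. During the next $q$ steps the window still contains $\mathsf c_i3$. The next $q$ symbols are therefore drawn with their empirical frequencies after $\mathsf B_i$. Thus they form $\mathsf c_{i-1}$ or $\mathsf c_{i+1}$, each with probability $1/2$. The rest of the new string is then forced. From $\mathsf B_H$ the chain moves to $\mathsf B_{H-1}$. So the index performs a simple random walk reflected at $H$, with one step every $p$ time units.

Let $v$ be the window consisting of the last $p$ symbols of $\mathsf B_1\mathsf c_2$. Call the stretch from a visit to $v$ until the next visit to $\mathsf B_1$ a *passage*. It contains no zero and no further visit to $v$. Its duration is $\xi=p-q+p\zeta$, where $\zeta$ is the time the walk takes to get from $2$ to $1$.

We have $E\zeta=2H-3$ and $E\zeta^3\le CH^6$. The walk reaches $H$ before $1$ with probability $1/(H-1)$, and then needs $(H-1)^2$ steps on average. Hence $E\zeta^2\ge(H-1)^3$. Consequently
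$$w\operatorname{Var}\xi\ge C^{-1}p^{1-b'}H^{2-b'}\to\infty,\qquad E\xi^3=n^{o(1)}. \tag{A.9}$$

*Step 3: a law of large numbers.* Let $F$ be the indicator of a nonrandom set of windows, and let $K=\lfloor n^{1/8}\rfloor$. Apply Lemma 2.1(ii) to the randomly shifted periodic data, with $h=F(z')-QF$ and horizons $1,\dots,K$. Let $\varphi$ be the average of the $K$ resulting functions. Then $|\varphi|\le K$. Both $\|R[h,\varphi]\|_{Q,1}$ and $|QF-PF|$ are at most
$$2\hat E\Big|\frac1K\sum_{k=1}^KF(\hat W_k)-PF\Big| .$$
Since $\sum\alpha(k)<\infty$, this has expectation $O(\sqrt{p/K})$. By (2.3),
$$\sup_{s\ge\sqrt n}E^*\Big|\frac1s\sum_{t=1}^sF(W_t^*)-PF\Big|=O_P(n^{-1/20}). \tag{A.10}$$
The window $v$ has true probability at least $w\theta=n^{-o(1)}$. Fix $x>0$ and put $x'=(4x+4)/\theta$. By (A.10) and stationarity, the following two events have bootstrap probability $1-o_P(1)$:

- at least $\nu_0=nw\theta/4$ passages begin in $[1,n/2]$;
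- the interval $(n-x'\sqrt n,n]$ contains more than $2x\sqrt n+1$ zeros.

*Step 4: anticoncentration.* Let $t^*$ be the time of the $\lfloor n\theta^*-x\sqrt n\rfloor$-th zero of the bootstrap chain, continued beyond $n$ if necessary. Let $\nu$ be the number of passages begun in $[1,t^*)$. On the two events above, $\sqrt n|T_n^*-\theta^*|\le x$ implies $t^*\in(n-x'\sqrt n,n]$ and $\nu\ge\nu_0$.

Every passage starts at $v$ and ends at $\mathsf B_1$. By the strong Markov property, the durations $\xi_1,\xi_2,\dots$ are i.i.d. and independent of the path from which the passages have been deleted. Since passages contain no zeros,
$$t^*=t^\circ+\xi_1+\dots+\xi_\nu,$$
where $(t^\circ,\nu)$ is determined by the deleted path. Condition on that path and apply the Berry–Esseen theorem. This gives
$$P^*\big(\sqrt n|T_n^*-\theta^*|\le x\big)\le\frac{Cx'\sqrt n}{\sqrt{\nu_0\operatorname{Var}\xi}}+\frac{C\,E\xi^3}{\sqrt{\nu_0}\,(\operatorname{Var}\xi)^{3/2}}+o_P(1),$$
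which tends to zero in probability by (A.9). ∎
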